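# Twisted types in ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Twisted Type Theory (TTT), due to Chu and North, is a directed type theory whose types are ordinary categories. Its semantics rests on a straightening-unstraightening theorem, which turns one contravariant variable of a type into a covariant one. We extend this theorem to $(\infty,1)$-categories and to dependent telescopes of any length, with any pattern of variances. We then construct a strict model in which closed types are $(\infty,1)$-categories, Hom-types are mapping spaces, and twisted Hom-types are arrow categories. It validates the rules of TTT for twists and Hom-types, including their judgemental equalities, together with opposites, $\Sigma$-types and $\Pi$-types. It also validates a more general Hom-elimination rule, whose motive may depend on a telescope of mixed variance. As an application, these rules do not force types to be truncated in any dimension.

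## 1 Introduction

The groupoid model [10] showed that the identity types of Martin-Löf Type Theory (MLTT) can carry one dimension of structure. The simplicial model [13] supplied the remaining dimensions and made type theory a language for spaces.

Directed type theory in the style of North [16] is at the first of these two stages. Chu and North's TTT [3] interprets contexts as ordinary categories and types as indexed categories. Its distinctive operation, the *twist*, takes a type over $\Gamma.B^{\mathrm{op}}$ to a displayed type over $\Gamma.B$. Their main theorem identifies functors $\Gamma.B^{\mathrm{op}}\to\mathsf{Cat}$ with *dependent 2-sided fibrations* (D2SFibs) over $\Gamma.B$. They leave higher-dimensional models as an open problem.

We go beyond their results in three ways.

1. *Any number of variables.* A telescope $\Theta$ in which every variable carries a sign determines a straight context $\Gamma.\Theta$ and a twisted context $\Gamma\ltimes\Theta$. We prove an equivalence of $\infty$-categories
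$$\mathsf{Fun}(\Gamma.\Theta,\mathsf{Cat}_\infty)\simeq \mathsf{2Fib}(\Gamma\ltimes\Theta).$$
However often the signs alternate, the fibrations on the right need only two classes of lifts and one compatibility condition. D2SFibs are the case of one negative variable.

2. *A strict higher-dimensional model.* Straightening, fibrewise opposites and twists of $\infty$-categories are defined only up to equivalence. Type theory requires them to commute with substitution and to satisfy equations on the nose. We construct a model in quasi-categories where they do.

3. *More general elimination.* The Hom-elimination rule of [3] has one extra parameter. Ours has an arbitrary signed telescope, and also a parameter that depends contravariantly on the morphism being eliminated.

The model does not cover all of TTT. One equation about closed types holds only as an equivalence, two auxiliary rules are not treated, and twisted function types are taken as primitive. Theorem 20 gives the exact scope.

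**Outline and main contributions.**

- Section 2 constructs a universe of $\infty$-categories with a strict opposite operation.
- Section 3 presents the straightening theorem (Theorem 9), which is proved in Appendix A.
- Section 4 interprets the rules of TTT (Theorem 20).
- Section 5 gives applications, and Section 6 lists what remains open.

**Related work.** Two-sided fibrations are due to Street [20]. Haugseng, Hebestreit, Linskens and Nuiten [9] study their $\infty$-categorical version through a duality for the factorization systems that come from one cartesian fibration. Up to opposites, the base of a D2SFib is of this kind, so we do not claim the one-variable case of Theorem 9 as new. Already with two variables one leaves that class (Example 11).

Juran [12] classifies fibrations over any factorization system, without our compatibility condition, by double functors. Geiß [7] extends this to fibres that carry factorization systems themselves. These theorems cover more bases than ours. For type theory, however, the classifying data must be a type in a context, and Theorem 9 identifies that context for every telescope.

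| Work | Dimension | Bases | Classifying data | Strict model |
|---|---|---|---|---|
| [3] | $1$ | one variable | functors | Yes |
| [9] | $\infty$ | one variable | dual fibrations, functors | No |
| [12], [7] | $\infty$ | factorization systems | double functors | No |
| This paper | $\infty$ | all signed telescopes | functors | Yes |

Simplicial type theory [18, 8, 2] has $\infty$-categorical semantics, but only some of its types are categories. The axiomatic approach of [5] has $\infty$-categories as its objects and obtains morphisms from an interval. We know of no earlier higher-dimensional model of twists or of the Hom-rules of TTT. Our model builds on the universe of Cisinski and Nguyen [6]. It uses two methods from the simplicial model: generic contexts [13, 14] and extension of equivalences [13].

## 2 Higher categorical models of MLTT

Fix an inaccessible cardinal $\kappa$. *Small* means of cardinality less than $\kappa$. A map of simplicial sets is small if its pullback to each simplex is small. An $\infty$-category is a quasi-category, possibly large, and $\mathsf{Cat}_\infty$ is the $\infty$-category of small ones. We write $J$ for the nerve of the walking isomorphism. For $B:\Gamma\to\mathsf{Cat}_\infty$, put $B^+=B$ and $B^-=B^{\mathrm{op}}=\mathrm{op}\circ B$.

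### 2.1 Background

We use the following results and their duals.

**(A)** [15, §3.2] Unstraightening $B\mapsto\Gamma.B$ is an equivalence from $\mathsf{Fun}(\Gamma,\mathsf{Cat}_\infty)$ to the $\infty$-category of cocartesian fibrations over $\Gamma$ with essentially small fibres and functors preserving cocartesian morphisms. It turns precomposition into pullback.

**(B)** [15, 2.4.1.3] Let $p,q$ be composable functors, and suppose $p(u)$ is $q$-cocartesian. Then $u$ is $p$-cocartesian if and only if it is $qp$-cocartesian.

**(C)** [19] Let $\pi$ be a cartesian or cocartesian fibration of $\infty$-categories. The right adjoint $\pi_*$ to pullback of simplicial sets preserves isofibrations. If $\pi$ is cartesian, $\pi_*$ also preserves cocartesian fibrations.

**(D)** [6], [4, 5.2.3] There is a small map $\widetilde{\mathcal D}\to\mathcal D$, with simplices in $V_\kappa$, of which every small map is a pullback. It has *realignment*: a classifying square given over a subobject of the base extends to the whole base. The subobject $\mathcal Q\subseteq\mathcal D$ classifying cocartesian fibrations is an $\infty$-category, and the fibration over it straightens to an equivalence $\mathcal Q\simeq\mathsf{Cat}_\infty$.

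**(E)** [15, 4.3.2.15–17] Let $q:D\to Z$ be an isofibration and $Z_0\subseteq Z$ a full subcategory. If all the $q$-colimits defining relative left Kan extensions of sections from $Z_0$ exist, then restriction of sections has a fully faithful left adjoint. Its essential image consists of these extensions. If $(Z_0)_{/z}$ has a terminal object, the $q$-colimit at $z$ is the same as a $q$-cocartesian lift of that morphism [15, 4.3.1.4, 4.3.1.7].

We also use elementary properties of the Joyal model structure. In particular, a functor between isofibrations over a common base can be represented by a map lying strictly over the base. If it is an equivalence, so are all its pullbacks.

### 2.2 Types and displayed types

TTT requires $(A^{\mathrm{op}})^{\mathrm{op}}\equiv A$ for all types and $A^{\mathrm{op}}\equiv A$ for discrete ones. We enlarge $\mathcal Q$ to obtain these equations.

**Proposition 1.** *There are $\infty$-categories $\mathcal U,\mathcal S$ and maps $\iota:\mathcal U\to\mathcal U$, $s:\mathcal S\to\mathcal U$ and $\mathsf{el}:\mathcal U\to\mathcal Q$ such that:*

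1. *$\iota\iota=\mathrm{id}$ and $\iota s=s$;*
2. *$\langle\mathsf{el},\mathsf{el}\,\iota\rangle:\mathcal U\to\mathcal Q\times\mathcal Q$ is an isofibration, and $\mathsf{el}$ is a trivial fibration;*
3. *as functors to $\mathsf{Cat}_\infty$, we have $\mathsf{el}\,\iota\simeq\mathrm{op}\circ\mathsf{el}$, and $\mathsf{el}\,s$ is equivalent to the inclusion of $\infty$-groupoids.*

*Proof.* Choose a strictly functorial localization of categories with weak equivalences. For instance, glue a copy of $J$ to the nerve along each weak equivalence, then fill inner horns by the small object argument.

Apply it to the bisimplicial sets in $V_\kappa$, with the weak equivalences of the complete Segal space model structure. The result $\mathcal U_0$ is equivalent to $\mathsf{Cat}_\infty$ [17, 11]. Let $e:\mathcal U_0\to\mathcal Q$ represent this equivalence. Reversing the categorical direction of a bisimplicial set induces a strict involution $\iota_0$ of $\mathcal U_0$, and $e\iota_0\simeq\mathrm{op}\circ e$.

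Let $\mathcal S$ be the localization of the simplicial sets in $V_\kappa$ at the weak homotopy equivalences. Viewing them as constant in the categorical direction gives a map $\mathcal S\to\mathcal U_0$. It represents the inclusion of $\infty$-groupoids and is strictly fixed by $\iota_0$.

Now factor $\langle e,e\iota_0\rangle$ as $\mathcal U_0\to\mathcal U\to\mathcal Q\times\mathcal Q$, using the small object argument for inner horns and $\{0\}\to J$. The first map is an equivalence and the second is an isofibration. The pair $(\iota_0,\mathrm{swap})$ is an involution of the arrow being factored. By functoriality it induces an involution $\iota$ of $\mathcal U$ compatible with both maps.

Let $\mathsf{el}$ be the first component of $\mathcal U\to\mathcal Q\times\mathcal Q$, so that the second is $\mathsf{el}\,\iota$. The map $\mathsf{el}$ is an isofibration, and it is an equivalence by 2-out-of-3. Let $s$ be the composite $\mathcal S\to\mathcal U_0\to\mathcal U$. The remaining claims are inherited from $\mathcal U_0$. ∎

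**Definition 2** (The $\infty$-category model). Contexts are $\infty$-categories, and substitutions are maps of simplicial sets.

- A *displayed type* over $\Gamma$ is a map $E:\Gamma\to\mathcal D$ classifying an inner fibration $\Gamma.^dE\to\Gamma$. Its *terms* are the sections.
- A *type* is a map $A:\Gamma\to\mathcal U$. Its underlying displayed type is $\mathsf{el}\,A$, and $\Gamma.A:=\Gamma.^d\,\mathsf{el}\,A$. Its opposite is $A^{\mathrm{op}}:=\iota A$.
- A *discrete type* is a map to $\mathcal S$, viewed as a type through $s$.
- $\Gamma^{\mathrm{op}}$ is the opposite simplicial set. For a type $Y$ over $\Gamma^{\mathrm{op}}$, put $\Gamma.^-Y:=(\Gamma^{\mathrm{op}}.Y^{\mathrm{op}})^{\mathrm{op}}$. This is a cartesian fibration over $\Gamma$.

Substitution in types is composition, so both kinds of types form split comprehension categories. The terms of a displayed type are the vertices of a simplicial set of sections, which we call its *$\infty$-category of terms*.

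We fix one equivalence $\mathsf{el}\,\iota\simeq\mathrm{op}\circ\mathsf{el}$. Each type then represents a functor to $\mathsf{Cat}_\infty$, compatibly with substitution, context extension and opposites.

A list of premises has a *generic context* $G$ if $G$ is an $\infty$-category and the instances of the premises over $\Gamma$ correspond naturally to maps $\Gamma\to G$. An operation defined on the generic instance extends uniquely to an operation that is strictly stable under substitution.

**Lemma 3.** *Suppose a list of premises has generic context $G$. Let $\pi:K\to G$ be a finite composite of cartesian and cocartesian fibrations, and write $K_\Gamma=\Gamma\times_GK$. The list still has a generic context after adding any one of the following: a type over $K_\Gamma$, a type over $K_\Gamma^{\mathrm{op}}$, or a section over $K_\Gamma$ of a given isofibration $E\to K$.*

*Proof.* The first two cases are the third with $E=K\times\mathcal U$ and $E=K\times\mathcal U^{\mathrm{op}}$. The extended list is represented by $\pi_*E$, which is an $\infty$-category by (C). ∎

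## 3 Twisted telescopes and 2-sided fibrations

All constructions in this section and in Appendix A are understood up to equivalence.

**Definition 4** (Signed sums). Let $B:S\to\mathsf{Cat}_\infty$, let $\sigma\in\{+,-\}$, and let $C:S.B^\sigma\to\mathsf{Cat}_\infty$. For $\sigma=+$, let $\Sigma^+_BC$ be the straightening of $S.B.C\to S$. For $\sigma=-$, put $\Sigma^-_BC=(\Sigma^+_{B^{\mathrm{op}}}C^{\mathrm{op}})^{\mathrm{op}}$, as in [3].

The functor $\Sigma^\sigma_B$ preserves pullbacks and sends $1$ to $B$. The fibre of $(\Sigma^\sigma_BC)(x)\to B(x)$ at $b$ is $C(x,b)$. Given $g:S'\to S$ and $B'\to Bg$, the restriction $C'$ of $C$ to $S'.B'^\sigma$ satisfies
$$\Sigma^\sigma_{B'}C'\simeq B'\times_{Bg}(\Sigma^\sigma_BC)g.\tag{1}$$
For $\sigma=+$ these statements follow from (A). For instance, both sides of (1) unstraighten to $S'.B'\times_{S.B}S.B.C$. For $\sigma=-$ they follow by applying $\mathrm{op}$.

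**Definition 5** (Unstraightening over a telescope). A *signed telescope* $\Theta=(B_1,\sigma_1),\dots,(B_n,\sigma_n)$ over $\Gamma$ consists of signs $\sigma_k$ and functors $B_k:S_{k-1}\to\mathsf{Cat}_\infty$, where $S_0=\Gamma$ and $S_k=S_{k-1}.B_k^{\sigma_k}$. Its *straight context* is $\Gamma.\Theta=S_n$. For $C:\Gamma.\Theta\to\mathsf{Cat}_\infty$, put
$$\mathsf{Un}_\Theta(C)=\Gamma.\big(\Sigma^{\sigma_1}_{B_1}\cdots\Sigma^{\sigma_n}_{B_n}C\big).$$
The *twisted context* is $\Gamma\ltimes\Theta=\mathsf{Un}_\Theta(1)$, and we regard $\mathsf{Un}_\Theta(C)$ as lying over it.

If $\Theta'$ is $\Theta$ followed by $(B,\sigma)$, then
$$\Gamma\ltimes\Theta'=\mathsf{Un}_\Theta(B),\qquad \mathsf{Un}_{\Theta'}=\mathsf{Un}_\Theta\circ\Sigma^\sigma_B.\tag{2}$$
Both $\Gamma.\Theta$ and $\Gamma\ltimes\Theta$ are cocartesian fibrations over $\Gamma$. The objects of both are the tuples $t=(\gamma,b_1,\dots,b_n)$. Iterating the description of the fibres of signed sums gives, naturally in $C$,
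$$\mathsf{Un}_\Theta(C)_t\simeq C(t).\tag{3}$$

A *morphism* $g:(\Gamma',\Theta')\to(\Gamma,\Theta)$ between telescopes with the same signs consists of a functor $g_0:\Gamma'\to\Gamma$ and transformations $B'_k\to B_kg_{k-1}$. Here $g_k:S'_k\to S_k$ is the induced functor.

**Lemma 6.** *A morphism of telescopes induces functors $\mathsf{Un}_{\Theta'}(Cg_n)\to\mathsf{Un}_\Theta(C)$, natural in $C$, whose naturality squares are pullbacks. In particular, if $C$ is pulled back from $\Gamma$, then $\mathsf{Un}_\Theta(C)\simeq(\Gamma\ltimes\Theta)\times_\Gamma\Gamma.C$.*

*Proof.* By pasting, it suffices to check the squares for $C\to1$. For length zero the claim is (A). Suppose it holds for $g$, and append $B'\to Bg_n$. Consider
$$\mathsf{Un}_{\Theta'}(\Sigma^\sigma_{B'}C')\to\mathsf{Un}_{\Theta'}((\Sigma^\sigma_BC)g_n)\to\mathsf{Un}_\Theta(\Sigma^\sigma_BC),$$
which lies over $\mathsf{Un}_{\Theta'}(B')\to\mathsf{Un}_{\Theta'}(Bg_n)\to\mathsf{Un}_\Theta(B)$. The first square is a pullback by (1), since $\mathsf{Un}_{\Theta'}$ preserves pullbacks. The second is one by induction.

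For the last claim, use the morphism to the telescope over $\Gamma$ all of whose entries are $1$. ∎

We now describe the image of $\mathsf{Un}_\Theta$. Let $X$ carry an orthogonal factorization system $(L,R)$, so that each morphism factors essentially uniquely as $r\circ l$ with $l\in L$ and $r\in R$.

**Definition 7** (2-sided fibrations). Let $q:E\to X$ be a functor. A *push* is a $q$-cocartesian morphism over $L$, and a *pull* is a $q$-cartesian morphism over $R$. A morphism is *tight* if it is a push followed by a pull. We call $q$ a *2-sided fibration* if its fibres are essentially small and:

- **(F1)** every morphism of $L$ lifts to a push with any given source, and every morphism of $R$ lifts to a pull with any given target;
- **(F2)** tight morphisms are closed under composition.

These form an $\infty$-category $\mathsf{2Fib}(X)$, whose morphisms are the functors over $X$ that preserve pushes and pulls.

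The definition is self-dual, when $X^{\mathrm{op}}$ carries $(R^{\mathrm{op}},L^{\mathrm{op}})$. Condition (F1) alone is the setting of [12, 7], and the next lemma is a special case of a construction in [7].

**Lemma 8.** *If $q:Y\to X$ is a 2-sided fibration, then $Y$ carries the two factorization systems*
$$Y^+=(q^{-1}L,\ \text{pulls}),\qquad Y^-=(\text{pushes},\ q^{-1}R).$$

*Proof.* By duality it suffices to treat $Y^+$. Both classes contain the equivalences and are closed under composition. A morphism over $rl$ factors as a morphism over $l$ followed by a pull over $r$. For a pull $v$, postcomposition with $v$ on mapping spaces is a base change of postcomposition with $q(v)$. So orthogonality follows from orthogonality in $X$ by pasting pullbacks. ∎

Give $\Gamma$ the *trivial* system, in which $L$ contains all morphisms and $R$ consists of the equivalences. In the situation of (2), give $\Gamma\ltimes\Theta'$ the system $\mathsf{Un}_\Theta(B)^\sigma$.

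**Theorem 9** (Straightening-unstraightening for signed telescopes). *For every signed telescope $\Theta$ over $\Gamma$, this recursion defines a factorization system on $\Gamma\ltimes\Theta$. Its left class contains the morphisms that are cocartesian over $\Gamma$. Unstraightening is an equivalence*
$$\mathsf{Un}_\Theta:\mathsf{Fun}(\Gamma.\Theta,\mathsf{Cat}_\infty)\xrightarrow{\ \simeq\ }\mathsf{2Fib}(\Gamma\ltimes\Theta),$$
*and it turns restriction along a morphism of telescopes into pullback.*

The proof is in Appendix A. The idea is that appending a variable replaces each side by a subcategory of one of its slices. Both subcategories can be described using only the fibre functors, and these agree by (3).

**Remark 10.** For $\Theta=(B,-)$, the twisted context is $\Gamma.B$ with its cocartesian and vertical morphisms. By Lemma 24, a 2-sided fibration over it is a morphism $E\to\Gamma.B$ of cocartesian fibrations over $\Gamma$ that is fibrewise a cartesian fibration, such that transport preserves the fibrewise cartesian morphisms. These are the conditions defining a D2SFib in [3], without the splittings. For ordinary categories, this case is therefore the non-split form of Chu and North's theorem.

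**Example 11.** Suppose a factorization system comes from a single cartesian or cocartesian fibration. Then one of its classes consists of the morphisms inverted by a functor, so that class satisfies 2-out-of-3.

Let $B:[1]\to\mathsf{Cat}_\infty$ be the arrow $[1]\to[0]$. The twisted context of $(B,-),(1,+)$ is $[2]$. The nonidentity members of its left class are $0\to2$ and $1\to2$, so this class fails 2-out-of-3. The opposite system is the twisted context of $([1],-),(B,+)$ over a point, where we identify $[1]^{\mathrm{op}}$ with $[1]$.

The disjoint union of the two is a twisted context with signs $(-,+)$ in which both classes fail 2-out-of-3. By [9, Theorem D], neither it nor its opposite is covered by the duality of that paper.

For $A:\Gamma\to\mathsf{Cat}_\infty$, write $\Gamma.A^\to=\mathsf{Fun}(\Delta^1,\Gamma.A)\times_{\mathsf{Fun}(\Delta^1,\Gamma)}\Gamma$ for the fibrewise arrow category.

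**Proposition 12.** *The functor $\langle\mathsf{cod},\mathsf{dom}\rangle:\Gamma.A^\to\to\Gamma.A.A$ is a 2-sided fibration over $(\Gamma.A)\ltimes(A,-)$. Its fibre at $(\gamma,b,a)$ is $\mathsf{Map}_{A(\gamma)}(a,b)$.*

*Proof.* The projection $\Gamma.A^\to\to\Gamma$ is a cocartesian fibration, with cocartesian morphisms detected pointwise [15, 3.1.2.1]. On each fibre, $\mathsf{cod}$ is a cocartesian fibration whose cocartesian morphisms are those inverted by $\mathsf{dom}$ [15, 2.4.7.12]. Transport preserves this condition.

By Lemma 24 with $\sigma=+$, the functor $\mathsf{cod}:\Gamma.A^\to\to\Gamma.A$ is a cocartesian fibration, and its cocartesian morphisms are composites of these two kinds. The functor $\mathsf{dom}$ sends both kinds to morphisms cocartesian over $\Gamma$. So $\langle\mathsf{cod},\mathsf{dom}\rangle$ is a morphism of cocartesian fibrations over $\Gamma.A$.

Over $(\gamma,b)$ it is the right fibration $A(\gamma)_{/b}\to A(\gamma)$, in which every morphism is cartesian. Lemma 24 with $\sigma=-$ now applies. ∎

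## 4 The ∞-category model of TTT

We return to the strict model of Definition 2. A rule is *validated* if it has an interpretation that is strictly stable under substitution, with judgemental equality interpreted as equality.

### 4.1 Twisted types

Signed telescopes of types and their straight contexts are formed as in Definition 5. Twisted contexts are defined recursively together with the rules
$$\frac{\Gamma.\Theta\vdash C\ \mathsf{Ty}}{\Gamma\ltimes\Theta\vdash\mathsf{Tw}_\Theta(C)\ \mathsf{Ty}_d}\ \text{(Twist)}\qquad\frac{\Gamma\vdash C\ \mathsf{Ty}}{\Gamma\ltimes\Theta\vdash\mathsf{Tw}_\Theta(C)\equiv C\ \mathsf{Ty}_d}\ \text{(Twist-Weak)}.$$
The twisted context of the empty telescope is $\Gamma$, and that of $\Theta,(B,\sigma)$ is $(\Gamma\ltimes\Theta).^d\,\mathsf{Tw}_\Theta(B)$. The rules of [3] are the case $\Theta=(B,-)$.

**Proposition 13** (Twisted types). *Both rules are validated. The projection of $\mathsf{Tw}_\Theta(C)$ is an isofibration, equivalent over $\Gamma$ to $\mathsf{Un}_\Theta(C)\to\mathsf{Un}_\Theta(1)$.*

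*Proof.* For the empty telescope, take $\mathsf{el}\,C$. Now fix a nonempty sequence of signs and assume the claim for shorter ones. By Lemma 3, the premises $(\Theta,C)$ have a generic context $G$. By induction and (2), $T=G\ltimes\Theta$ is a small isofibration over $G$, with a specified equivalence to $\mathsf{Un}_\Theta(1)$.

*A small isofibration.* By (D), we can represent $\mathsf{Un}_\Theta(C)\to\mathsf{Un}_\Theta(1)$ by a map $E_0\to T$ over $G$, with $E_0\to G$ a small cocartesian fibration. Its mapping path factorization over $G$ is
$$E=E_0\times_T(T^J\times_{G^J}G)\longrightarrow T.$$
This is a small isofibration, and $E_0\to E$ is an equivalence.

*Weakened types form a subobject.* Let $G'$ be the generic context for a telescope $\Theta$ and a type $C_0$ over the base. Weakening $C_0$ defines a map $G'\to G$. We claim that its pullback $i:T'=G'\ltimes\Theta\to T$ is a monomorphism.

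An $m$-simplex of $T'$ consists of $\Theta$ and $C_0$ over $\Delta^m$, together with a section $t$ of the twisted context. Its image records $\Theta$, $t$ and $C_0\pi$, where $\pi:\Delta^m.\Theta\to\Delta^m$ is the projection. Since $t$ exists, the twisted context has an object over $0$, and hence so does the straight one. Starting from that object, lift the spine of $\Delta^m$ along the cocartesian fibration $\pi$. The spine inclusion is inner anodyne, so this lift extends to a section of $\pi$. Thus $C_0\pi$ determines $C_0$, which proves the claim.

*The equation.* Let $E'=T'\times_{G'}G'.C_0$. Lemma 6 gives an equivalence $E'\to i^*E$ over $T'$. By Lemma 26, there is a small isofibration $\overline E\to T$ that is equivalent to $E$ over $T$ and satisfies $i^*\overline E\cong E'$. By realignment, $\overline E$ is classified by a map $T\to\mathcal D$ whose restriction to $T'$ is the weakening of $\mathsf{el}\,C_0$.

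Take this map as the generic twist. An instance of Twist-Weak is classified by a map that factors through $G'$, so the equation holds. The comparison with $\mathsf{Un}_\Theta$ over an arbitrary $\Gamma$ follows by pullback and Lemma 6. ∎

### 4.2 Hom-types

As in [3], $\mathsf{Hom}_A(\bar a,b)$ denotes the twist of $\mathsf{Hom}_A(a,b)$ in the variable $a$. We abbreviate
$$P_A=\Gamma.(b:A).(a:A).^d\,\mathsf{Hom}_A(\bar a,b).$$

**Proposition 14** (Hom-Form and Hom-Intro). *The model validates the rules*
$$\frac{\Gamma\vdash A\ \mathsf{Ty}}{\Gamma.(b:A).(a:A^{\mathrm{op}})\vdash\mathsf{Hom}_A(a,b)\ \text{discrete}}\qquad\frac{\Gamma\vdash A\ \mathsf{Ty}}{\Gamma.(a:A)\vdash\mathsf{refl}_a:\mathsf{Hom}_A(\bar a,a)}.$$
*In particular $\mathsf{Hom}_A(a,b)^{\mathrm{op}}\equiv\mathsf{Hom}_A(a,b)$. The values of $\mathsf{Hom}_A$ are the mapping spaces of $A$. There is an equivalence $w:\Gamma.A^\to\to P_A$ over $\Gamma.A.A$ that carries the identity arrows to $\mathsf{refl}$.*

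*Proof.* Work in the generic context $\Gamma=\mathcal U$. By Proposition 12 and Theorem 9, $\langle\mathsf{cod},\mathsf{dom}\rangle$ is the unstraightening of a functor on $\Gamma.A.A^{\mathrm{op}}$. By (3), the values of this functor are the mapping spaces. So it is represented by a map to $\mathcal S$, which we take as $\mathsf{Hom}_A$.

Proposition 13 now gives the equivalence $w$. It can be chosen strictly over $\Gamma.A.A$, since both sides are isofibrations. Define $\mathsf{refl}$ by composing $w$ with the map $a\mapsto\mathrm{id}_a$. All these data pull back to arbitrary contexts. ∎

Write $\mathsf r:\Gamma.A\to P_A$ for the substitution given by $\mathsf{refl}$, and $\mathsf{dom}:P_A\to\Gamma.A$ for the projection to $a$. Since $\mathsf{dom}\circ\mathsf r=\mathrm{id}$, the map $\mathsf r$ is a monomorphism.

The map $\mathsf r$ is also a fully faithful left adjoint of $\mathsf{dom}$, and $\mathsf{dom}$ inverts the counit. Indeed, this holds for $\Gamma.A^\to$, with counit $\mathrm{id}_a\to f$ induced by $\min:\Delta^1\times\Delta^1\to\Delta^1$, and it transfers along $w$.

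The following is a form of the dependent Yoneda lemma; compare [18, 1].

**Lemma 15.** *Let $P_0\to P$ be a fully faithful left adjoint with counit $\varepsilon$, and let $D\xrightarrow{q}Z\xrightarrow{p}P$ be isofibrations. Suppose that for each $z\in Z$:*

- *$\varepsilon_{pz}$ has a $p$-cartesian lift $\varepsilon_z:z_0\to z$;*
- *$\varepsilon_z$ has a $q$-cocartesian lift with any given source.*

*Then restriction of sections of $q$ to $Z_0=P_0\times_PZ$ has a fully faithful left adjoint. Its essential image consists of the sections that send each $\varepsilon_z$ to a $q$-cocartesian morphism.*

*Proof.* The functor $Z_0\to Z$ is fully faithful, so we may replace $Z_0$ by its essential image. For $y\in Z_0$, the map $\mathsf{Map}(y,z_0)\to\mathsf{Map}(y,z)$ is a base change of $\mathsf{Map}(py,pz_0)\to\mathsf{Map}(py,pz)$. The latter is an equivalence by adjunction. Hence $\varepsilon_z$ is terminal in $(Z_0)_{/z}$, and (E) applies. ∎

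**Proposition 16** (Hom-Elim and Hom-Comp). *The model validates the following rule, in which $\Theta$ is weakened along $\mathsf{dom}$.*
$$\frac{\begin{array}{c}\Gamma\vdash A\ \mathsf{Ty}\qquad\Theta\text{ a signed telescope over }\Gamma.(a:A)\\ P_A^{\mathrm{op}}\vdash Y\ \mathsf{Ty}\qquad(P_A.^-Y).\Theta\vdash D\ \mathsf{Ty}\\ (\Gamma.A.^-Y[\mathsf r])\ltimes\Theta\vdash d:\mathsf{Tw}_\Theta(D)[\mathsf r]\end{array}}{(P_A.^-Y)\ltimes\Theta\vdash j(d):\mathsf{Tw}_\Theta(D)\qquad\quad j(d)[\mathsf r]\equiv d}$$
*It also validates the rule with $Y$ omitted. If $D$ is discrete, substitution along $\mathsf r$ is an equivalence between the $\infty$-categories of terms.*

Omitting $Y$ and taking $\Theta=(X,-)$ gives the rules of [3].

*Proof.* Put $P'=P_A.^-Y$, or $P'=P_A$ if $Y$ is omitted. Put $Z=P'\ltimes\Theta$. By strict stability,
$$Z\cong P'\times_{\Gamma.A}\big((\Gamma.A)\ltimes\Theta\big),$$
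and the context of $d$ is the pullback $Z_0$ of $Z$ along $\mathsf r$.

We check the hypotheses of Lemma 15. Let $z\in Z$. First lift the counit along the cartesian fibration $P'\to P_A$. The image of this lift in $\Gamma.A$ is invertible. So it lifts further to a morphism $\varepsilon_z:z_0\to z$ whose component in $(\Gamma.A)\ltimes\Theta$ is invertible. Such a morphism is both cartesian and cocartesian over $P'$.

Being cartesian over $P'$, it is cartesian over $P_A$ by (B). Being cocartesian over $P'$, it lies in the left class of $P'\ltimes\Theta$ by Theorem 9. It therefore has cocartesian lifts to $\mathsf{Tw}_\Theta(D)$, which is a 2-sided fibration by Theorem 9 and Proposition 13.

By Lemma 15, restriction of terms from $Z$ to $Z_0$ is essentially surjective. It is also an isofibration, because $Z_0\to Z$ is a monomorphism and the twist is an isofibration. Hence it is surjective on vertices. So $d$ has an extension that restricts to $d$ exactly.

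It remains to choose the extension stably. The projections to $\Gamma$ from $\Gamma.A$, from its extensions by initial segments of $\Theta$, and from $P_A$, $P'.\Theta$ and $Z_0$ are all composites of cartesian and cocartesian fibrations. By Lemma 3, the premises have a generic context. Choose the extension there.

Finally, suppose $D$ is discrete. The fibres of its twist are $\infty$-groupoids, so every morphism over the left class is a push. Every section then lies in the essential image of the left adjoint, and restriction is an equivalence. ∎

### 4.3 Sums, products and universes

**Proposition 17** ($\Sigma$-types and their opposites). *For $\Gamma\vdash A$ and $\Gamma.A\vdash B$, there are a type $\Sigma_AB$ and isomorphisms over $\Gamma$*
$$\Gamma.\Sigma_AB\cong\Gamma.A.B,\qquad\Gamma.(\Sigma_AB)^{\mathrm{op}}\cong\Gamma.A^{\mathrm{op}}.^d\,\mathsf{Tw}_{(A^{\mathrm{op}},-)}(B^{\mathrm{op}}),$$
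*all strictly stable under substitution. Thus both types have pairs and projections satisfying the $\beta$- and $\eta$-rules.*

*Proof.* In the generic context $G$, both right-hand sides are small cocartesian fibrations over $G$. Classify them by maps $e^+,e^-:G\to\mathcal Q$. These represent $\Sigma^+_AB$ and $\Sigma^-_{A^{\mathrm{op}}}B^{\mathrm{op}}\simeq(\Sigma^+_AB)^{\mathrm{op}}$, respectively.

Lift $e^+$ along $\mathsf{el}$ to $u:G\to\mathcal U$. Then $\langle\mathsf{el}\,u,\mathsf{el}\,\iota u\rangle\simeq\langle e^+,e^-\rangle$. By Proposition 1, $\mathsf{Fun}(G,\mathcal U)\to\mathsf{Fun}(G,\mathcal Q\times\mathcal Q)$ is an isofibration. So we can replace $u$ by a map for which this equivalence is an equality. Take that map as $\Sigma_AB$. ∎

**Proposition 18** ($\Pi$-types). *For $\Gamma^{\mathrm{op}}\vdash A$ and $\Gamma.^-A\vdash B$, there is a type $\Pi_AB$ with*
$$\mathsf{Tm}(\Gamma,\Pi_AB)\cong\mathsf{Tm}(\Gamma.^-A,B).$$
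*For $\Gamma\vdash A$ and $\Gamma\vdash B$, there is a displayed type $\bar A\to B$ with*
$$\mathsf{Tm}(\Gamma,\bar A\to B)\cong\mathsf{Tm}(\Gamma.A,B).$$
*The types and the bijections are strictly stable under substitution.*

*Proof.* In the generic context $G$, push the fibration of $B$ forward along $G.^-A\to G$, respectively along $G.A\to G$. The results are small because $\kappa$ is inaccessible. By (C), the first is a cocartesian fibration and the second is an isofibration. Classify them, and lift the first classifying map along $\mathsf{el}$. The bijections are the universal property of the pushforward. ∎

Strictly cumulative universes follow by a standard closure argument, at the price of a larger cardinal.

**Proposition 19** (Universes). *Suppose $\kappa$ is Mahlo. The model has cumulative hierarchies of Coquand universes $\mathsf U_i$ of types and $\mathsf{Set}_i$ of discrete types, with compatible family inclusions $\mathsf{Set}_i\to\mathsf U_i$. Each $\mathsf U_i$ is closed under $\mathrm{op}$, $\Sigma$ and $\Pi$, and its Hom-types lie in $\mathsf{Set}_i$.*

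*Proof.* By construction, $\mathcal U$ and $\mathcal S$ have $\kappa$ simplices, so we may take these to be elements of $V_\kappa$. The following are then partial functions on $V_\kappa$:

- the simplicial operators, $\iota$, $s$, and a choice of inner horn fillers in $\mathcal U$ and $\mathcal S$;
- the operations $A\mapsto\Delta^m.A$ and $A\mapsto\Delta^m.^-A$;
- the operations $\Sigma$, $\Pi$ and $\mathsf{Hom}$ in the contexts $\Delta^m$.

The $\lambda<\kappa$ for which $V_\lambda$ is closed under these functions form a closed unbounded set. Since $\kappa$ is Mahlo, this set contains unboundedly many inaccessible cardinals. For such a $\lambda$, the intersections $\mathcal U_\lambda=\mathcal U\cap V_\lambda$ and $\mathcal S_\lambda=\mathcal S\cap V_\lambda$ are small $\infty$-categories, and $\iota$ and $s$ restrict to them.

By strict stability, closure under the type formers can be checked in the contexts $\Delta^m$. If $A$ is a simplex of $\mathcal U_\lambda$, then $\Delta^m.A\in V_\lambda$. By inaccessibility, every map $B:\Delta^m.A\to\mathcal U_\lambda$ also belongs to $V_\lambda$. Hence $\Sigma_AB\in V_\lambda$. The same argument applies to $\Pi$. Likewise $\mathsf{Hom}_A\in V_\lambda$, so it takes values in $\mathcal S_\lambda$.

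Being small, $\mathcal U_\lambda$ and $\mathcal S_\lambda$ are classified by closed types. The terms of these types in context $\Gamma$ are exactly the maps $\Gamma\to\mathcal U_\lambda$ and $\Gamma\to\mathcal S_\lambda$. Choose $\lambda_0<\lambda_1<\cdots$ so that the two closed types for $\lambda_i$ lie in $V_{\lambda_{i+1}}$. ∎

**Theorem 20.** *The $\infty$-category model validates the rules of TTT listed in [3, Appendix A], with Twist, Twist-Weak, Hom-Elim and Hom-Comp extended as above, subject to the following qualifications.*

1. *For the universes, $\kappa$ is assumed to be Mahlo.*
2. *The displayed type $\bar A\to B$ is primitive, whereas in [3] it abbreviates a twist over a universe.*
3. *For closed $A$, the equation $\Gamma.A\equiv\Gamma.^-A$ is replaced by an equivalence over $\Gamma$.*
4. *The two auxiliary rules for $\mathsf{swap}$ are omitted.*

*Proof.* The structural rules, the inclusion of types into displayed types, and the remaining rules for opposites hold by Proposition 1 and Definition 2. For closed $A$, the two contexts in (3) are $\Gamma\times\mathsf{el}\,A$ and $\Gamma\times(\mathsf{el}\,\iota A)^{\mathrm{op}}$, which are equivalent over $\Gamma$ by Proposition 1. The other rules are Propositions 13, 14 and 16–19. ∎

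## 5 Applications

### 5.1 Higher cells

Consider the *truncation rule* at level $n\geq 1$: for any two terms $x,y$ of an $n$-fold iterated Hom-type, there is a term of $\mathsf{Hom}(x,y)$. The model of [3] validates it for every $n\ge2$, because its Hom-types are sets.

**Corollary 21.** *No truncation rule is derivable from the rules of Theorem 20.*

*Proof.* Let $A_0$ be a closed type presenting $K(\mathbb Z,n)$. For $k<n$, choose closed terms $x_k:A_k^{\mathrm{op}}$ and $y_k:A_k$, and put $A_{k+1}=\mathsf{Hom}_{A_k}(x_k,y_k)$. By Proposition 14, $A_k\simeq K(\mathbb Z,n-k)$, so $A_n\simeq\mathbb Z$. For terms representing different integers, the next Hom-type is empty. ∎

### 5.2 Natural transformations and the Yoneda lemma

**Corollary 22.** *Let $A,B$ be closed types and $F,G:A\to B$ functors. The terms of $\mathsf{Hom}_B(\overline{Fa},Ga)$ in context $a:A$ form a space equivalent to $\mathsf{Map}_{\mathsf{Fun}(A,B)}(F,G)$.*

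*Proof.* Pull back the equivalence $w$ of Proposition 14 along $\langle G,F\rangle$, and take sections. ∎

**Corollary 23** (Yoneda). *Let $A$ be a type in any context $\Gamma$. Let $X$ be a type and $F$ a discrete type over $\Gamma.A$. Evaluation at $\mathsf{refl}$ is an equivalence from the terms of $F(b)$ in context $P_A.X(a)$ to the terms of $F(a)$ in context $\Gamma.(a:A).X(a)$.*

*Proof.* Apply the last part of Proposition 16 with $Y$ omitted, $\Theta=(X,-)$ and $D=F(b)$. By Twist-Weak, the twist of $D$ is $F(b)$. ∎

## 6 Conclusion and future work

Twisting extends to dependent telescopes of any variance, and its rules remain sound, with their judgemental equalities, when types are $(\infty,1)$-categories.

The immediate open problem is to remove the qualifications in Theorem 20. The syntactic proof of the Yoneda lemma in [3] uses the rules in items (3) and (4), so we do not claim that this particular derivation transfers. We have also not imposed directed univalence, which [3] adds to TTT as a judgemental equality. Finally, our Hom-types are $\infty$-groupoids. A model with non-invertible higher cells would have to give up the equation $\mathsf{Hom}^{\mathrm{op}}\equiv\mathsf{Hom}$.

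## References

1. U. Buchholtz and J. Weinberger. Synthetic fibered $(\infty,1)$-category theory. *Higher Structures*, 2023.
2. E. Cavallo, E. Riehl and C. Sattler. Directed univalence for simplicial objects in an $\infty$-topos. arXiv:2607.02420.
3. F. Chu and P. R. North. Directed type theory, with a twist. arXiv:2602.17480.
4. D.-C. Cisinski. *Higher Categories and Homotopical Algebra*. Cambridge University Press, 2019.
5. D.-C. Cisinski, B. Cnossen, H. K. Nguyen and T. Walde. *Synthetic Category Theory*. Book draft.
6. D.-C. Cisinski and H. K. Nguyen. The universal coCartesian fibration. arXiv:2210.08945.
7. T. Geiß. Factorization systems on $\infty$-categories: un/straightening and monadicity. arXiv:2608.29261.
8. D. Gratzer, J. Weinberger and U. Buchholtz. The $\infty$-category of $\infty$-categories in simplicial type theory. arXiv:2602.02218.
9. R. Haugseng, F. Hebestreit, S. Linskens and J. Nuiten. Two-variable fibrations, factorisation systems and $\infty$-categories of spans. arXiv:2011.11042.
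10. M. Hofmann and T. Streicher. The groupoid interpretation of type theory. In *Twenty-Five Years of Constructive Type Theory*, 1998.
11. A. Joyal and M. Tierney. Quasi-categories vs Segal spaces. *Contemp. Math.* 431, 2007.
12. B. Juran. On orthogonal factorization systems and double categories. arXiv:2501.01363.
13. K. Kapulkin and P. L. Lumsdaine. The simplicial model of univalent foundations (after Voevodsky). *J. Eur. Math. Soc.*, 2021.
14. P. L. Lumsdaine and M. A. Warren. The local universes model. *ACM Trans. Comput. Log.*, 2015.
15. J. Lurie. *Higher Topos Theory*. Princeton University Press, 2009.
16. P. R. North. Towards a directed homotopy type theory. *MFPS*, 2019.
17. C. Rezk. A model for the homotopy theory of homotopy theory. *Trans. Amer. Math. Soc.*, 2001.
18. E. Riehl and M. Shulman. A type theory for synthetic $\infty$-categories. *Higher Structures*, 2017.
19. E. Riehl and D. Verity. Cartesian exponentiation and monadicity. arXiv:2101.09853.
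20. R. Street. Fibrations and Yoneda's lemma in a 2-category. *Lecture Notes in Math.* 420, 1974.

## A Straightening and unstraightening for signed telescopes

### A.1 Vertical parts

Let $E\to X$ satisfy (F1), and write $l_!$ and $r^*$ for transport along pushes and pulls. Take $x\xrightarrow{l}m\xrightarrow{r}x'$, with $e$ over $x$ and $e'$ over $x'$. The two universal properties identify the space of morphisms over $rl$:
$$\mathsf{Map}_E(e,e')_{rl}\simeq\mathsf{Map}_{E_m}(l_!e,r^*e').\tag{4}$$
Thus each morphism $u$ factors essentially uniquely as a push, then a morphism $u^v$ in a fibre, then a pull. We call $u^v$ its *vertical part*. The morphism $u$ is tight exactly when $u^v$ is invertible.

Let $u:e\to e'$ lie over $rl$, and let $u':e'\to e''$ lie over $r'l'$. Factor $l'r$ as $\tilde r\tilde l$, and let
$$\beta:\tilde l_!\,r^*e'\to\tilde r^*\,l'_!e'$$
be the vertical part of $r^*e'\to e'\to l'_!e'$. Insert the factorization of this composite into $u'u$. Then move $u^v$ past the push over $\tilde l$, and $u'^v$ past the pull over $\tilde r$. This gives
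$$(u'u)^v\simeq\tilde r^*(u'^v)\circ\beta\circ\tilde l_!(u^v).\tag{5}$$
In particular, (F2) holds if and only if every such $\beta$ is invertible.

### A.2 Composites of 2-sided fibrations

A *$\sigma$-fibration* is a cocartesian fibration if $\sigma=+$ and a cartesian fibration if $\sigma=-$. Its *$\sigma$-morphisms* are the cocartesian, respectively cartesian, ones.

**Lemma 24.** *Let $q:Y\to X$ be a 2-sided fibration. A functor $p:E\to Y$ is a 2-sided fibration over $Y^\sigma$ if and only if:*

- *(a) $qp$ is a 2-sided fibration, and $p$ is a morphism of $\mathsf{2Fib}(X)$;*
- *(b) each $p_x:E_x\to Y_x$ is a $\sigma$-fibration;*
- *(c) the transport functors $l_!$ and $r^*$ of $qp$ preserve the fibrewise $\sigma$-morphisms.*

*A functor over $Y$ between two such fibrations belongs to $\mathsf{2Fib}(Y^\sigma)$ if and only if it belongs to $\mathsf{2Fib}(X)$ and preserves fibrewise $\sigma$-morphisms. For $\sigma=+$, the pushes of $p$ are the pushes of $qp$ followed by fibrewise cocartesian morphisms.*

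*Proof.* By duality, assume $\sigma=+$.

*Step 1: lifts of pushes and pulls.* By (B) and uniqueness of lifts, the following two conditions are equivalent:

- $p$ has cocartesian lifts of the pushes of $q$ and cartesian lifts of the pulls of $q$;
- $qp$ satisfies (F1), and $p$ preserves pushes and pulls over $X$.

When they hold, the lifts in the first condition are exactly the pushes and pulls of $qp$. Both sides of the lemma imply these conditions, so assume them.

*Step 2: lifts of vertical morphisms.* A morphism of $q^{-1}L$ is a push of $q$ followed by a morphism in a fibre. So $p$ satisfies (F1) if and only if morphisms in the fibres of $q$ have $p$-cocartesian lifts.

Let $v:e_0\to e_1$ lie in $E_x$, and let $e'\in E_{x'}$. The square of mapping spaces that tests $v$ for being $p$-cocartesian against $e'$ lies over $\mathsf{Map}_X(x,x')$. Apply (4) to both $E$ and $Y$. The fibre of this square at $rl$ becomes the square that tests $l_!v$ for being fibrewise cocartesian against $r^*e'$.

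Taking $r=\mathrm{id}$ shows that all test objects occur. Hence $v$ is $p$-cocartesian if and only if $l_!v$ is fibrewise cocartesian for every $l\in L$ with source $x$.

It follows that (b) and the part of (c) about $l_!$ imply (F1) for $p$. Conversely, (F1) for $p$ gives (b) by taking $l=\mathrm{id}$. Uniqueness of lifts then makes every fibrewise cocartesian morphism $p$-cocartesian, so the functors $l_!$ preserve such morphisms.

Assume these equivalent conditions from now on. The pulls of $p$ are those of $qp$, and its pushes are as stated. This also proves the assertion about functors. By (b) and (A), the fibres of $p$ are essentially small exactly when those of $qp$ are.

*Step 3: composition.* A morphism $u$ is now tight for $p$ if and only if its vertical part $u^v$, taken with respect to $qp$, is fibrewise cocartesian. If (a) and (c) hold, (5) shows that this condition is closed under composition.

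Conversely, suppose $p$ satisfies (F2). Each $\beta$ for $qp$ is the vertical part of a composite of two morphisms that are tight for $p$. So $\beta$ is fibrewise cocartesian. Its image under $p$ is the corresponding morphism for $q$, which is invertible. Hence $\beta$ is invertible, and $qp$ satisfies (F2).

Finally, apply (5) with $u$ a pull over $r$ and $u'$ fibrewise cocartesian. The composite is tight for $p$ and has vertical part $r^*u'$. So $r^*u'$ is fibrewise cocartesian, which completes (c). ∎

The next lemma expresses condition (c) without mentioning transport.

**Lemma 25.** *Let $E\in\mathsf{2Fib}(X)$. For each $x$, let $K_x\subseteq E_x$ be a subcategory containing all objects and all equivalences. The transport functors preserve these subcategories if and only if there is a morphism $E'\to E$ in $\mathsf{2Fib}(X)$ whose fibre at each $x$ is the inclusion of $K_x$.*

*Proof.* Morphisms of $\mathsf{2Fib}(X)$ commute with transport, which gives one direction.

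For the other, let $E'\subseteq E$ consist of the morphisms whose vertical part lies in one of the $K_x$. By (5), this is a subcategory. It contains all pushes and pulls, and its fibres are the $K_x$. Precomposing with a push or postcomposing with a pull does not change the vertical part. So pushes and pulls keep their universal properties in $E'$. Thus $E'$ satisfies (F1) and has the same tight morphisms as $E$, which gives (F2). ∎

### A.3 The equivalence

Let $\mathcal C$ be an $\infty$-category with a family of *fibre functors* $(-)_x:\mathcal C\to\mathsf{Cat}_\infty$. Our examples are $\mathsf{2Fib}(X)$ with its fibres, and $\mathsf{Fun}(S,\mathsf{Cat}_\infty)$ with its evaluations.

For $Y\in\mathcal C$, define a subcategory $\mathsf{Fib}^\sigma(Y)\subseteq\mathcal C_{/Y}$ as follows. Its objects are the morphisms $p:E\to Y$ such that:

- each $p_x$ is a $\sigma$-fibration;
- some morphism $E'\to E$ of $\mathcal C$ is, on every fibre, the inclusion of the subcategory of $\sigma$-morphisms.

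Its morphisms are those that preserve $\sigma$-morphisms on every fibre.

This definition mentions only $\mathcal C$ and its fibre functors, so it is preserved by any equivalence that respects them. Lemmas 24 and 25 say that, for $Y\in\mathsf{2Fib}(X)$,
$$\mathsf{2Fib}(Y^\sigma)=\mathsf{Fib}^\sigma(Y)\tag{6}$$
as subcategories of the $\infty$-category of functors into $Y$.

*Proof of Theorem 9.* We argue by induction on the length of $\Theta$. For the trivial factorization system, 2-sided fibrations are just cocartesian fibrations with essentially small fibres. So the case of length zero is (A).

Assume the theorem for $\Theta$, and let $\Theta'$ be $\Theta$ followed by $(B,\sigma)$. Put $S=\Gamma.\Theta$, $X=\Gamma\ltimes\Theta$ and $Y=\mathsf{Un}_\Theta(B)$. Then $Y\in\mathsf{2Fib}(X)$, so $Y^\sigma$ is a factorization system by Lemma 8.

Give $S$ the trivial system. Then $(S.B)^+$ is also trivial. By (A) and (6), $\Sigma^+_B$ is an equivalence from $\mathsf{Fun}(S.B,\mathsf{Cat}_\infty)$ to $\mathsf{Fib}^+(B)\subseteq\mathsf{Fun}(S,\mathsf{Cat}_\infty)_{/B}$. The same holds for $B^{\mathrm{op}}$, and postcomposition with $\mathrm{op}$ identifies $\mathsf{Fib}^+(B^{\mathrm{op}})$ with $\mathsf{Fib}^-(B)$. So for either sign, the first functor below is an equivalence:
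$$\mathsf{Fun}(S.B^\sigma,\mathsf{Cat}_\infty)\xrightarrow{\ \Sigma^\sigma_B\ }\mathsf{Fib}^\sigma(B)\xrightarrow{\ \mathsf{Un}_\Theta\ }\mathsf{Fib}^\sigma(Y)=\mathsf{2Fib}(Y^\sigma).$$
The second is an equivalence because $\mathsf{Un}_\Theta$ is one by induction and respects the fibre functors by (3). The last equality is (6). By (2), the composite is $\mathsf{Un}_{\Theta'}$.

For the claim about the left class, take a morphism of $\Gamma$ and an object of $Y$ over its source. The cocartesian lift to $X$ lies in the left class by induction, so it lifts further to a push in $Y$. By (B), this push is cocartesian over $\Gamma$. By uniqueness, every morphism of $Y$ that is cocartesian over $\Gamma$ arises in this way. Pushes belong to the left classes of both $Y^+$ and $Y^-$.

Compatibility with morphisms of telescopes is Lemma 6. ∎

## B Extension of equivalences

The following argument is Voevodsky's [13], adapted to isofibrations. A version for cocartesian fibrations appears in [6].

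**Lemma 26.** *Let $i:T'\to T$ be a monomorphism of $\infty$-categories. Let $E\to T$ and $E'\to T'$ be small isofibrations, and let $w:E'\to i^*E$ be an equivalence over $T'$. Then*
$$\overline E=E\times_{i_*i^*E}i_*E'$$
*is a small isofibration over $T$, the projection $\overline E\to E$ is an equivalence, and $i^*\overline E\cong E'$.*

*Proof.* Since $i$ is a monomorphism, $i^*i_*\cong\mathrm{id}$, which gives the last claim. A simplex of $i_*E'$ over an $m$-simplex of $T$ is a section of a small map over a subobject of $\Delta^m$. Hence $i_*E'$ and $\overline E$ are small over $T$.

The construction respects composition in $w$. For the remaining claims, we may therefore assume that $w$ is a trivial fibration or a trivial cofibration.

If $w$ is a trivial fibration, so is $i_*w$, because $i^*$ preserves monomorphisms. Then $\overline E\to E$ is a trivial fibration, and we are done.

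Suppose $w$ is a trivial cofibration. Its source and target are fibrant over $T'$. So there is a homotopy $J\times i^*E\to i^*E$ over $T'$, constant on $E'$, from the identity to a retraction onto $E'$.

In this case $\overline E\subseteq E$ consists of the simplices all of whose faces over $T'$ lie in $E'$. In particular $\overline E\cap i^*E=E'$. We can thus extend the homotopy to be constant on $\overline E$, and to be the identity on $\{0\}\times E$. The inclusion
$$\big(J\times(i^*E\cup\overline E)\big)\cup(\{0\}\times E)\subseteq J\times E$$
is a trivial cofibration. So the homotopy extends further to a map $H:J\times E\to E$ over $T$.

The map $H_1$ sends $i^*E$ into $E'$, and hence sends $E$ into $\overline E$. Therefore $\overline E$ is a deformation retract of $E$ over $T$. It follows that $\overline E\to T$ is an isofibration and that $\overline E\to E$ is an equivalence. ∎
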